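\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\IndBan}{\mathcal{I}nd(\mathcal{B}an)}
\newcommand{\Shv}{\mathcal{S}hv}
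\newcommand{\Mod}{\mathcal{M}od}
\newcommand{\Sol}{\mathcal{S}ol}
\newcommand{\shom}{\mathcal{H}om}
\newcommand{\rhom}{\mathrm{R}\mathcal{H}om}
\newcommand{\RL}{\mathrm{R}\mathcal{L}}
\newcommand{\IV}{\tilde{I}_{\mathcal{V}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\IB}{IB}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[A short proof of the reconstruction theorem]
{A Short Proof of the Topological Reconstruction Theorem for
$\cD^{\infty}$-Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Prosmans and Schneiders showed that a perfect complex of
$\cD^{\infty}$-modules on a complex manifold is determined by its
holomorphic solutions, viewed as a complex of sheaves of ind-Banach
spaces. We give a short proof of their theorem. The problem is to
compute the derived continuous endomorphisms of $\cO$. In a chart, the
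substitution $y=x+t$ shows that $\cO$ and the constant sheaf with stalk
$\C\{t\}$ become isomorphic once they are tensored with $\cO$. They
therefore have the same derived morphisms into $\cO$. For the constant
sheaf, these are found by means of Dolbeault's lemma and a truncation
of power series. The proof uses no duality theorem, no kernel theorem
and no theory of nuclear spaces.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

Let $X$ be a complex manifold. A system of linear differential
equations on $X$ is encoded by a complex of modules over $\cD_X$, or
over the larger ring $\cD_X^{\infty}$ if operators of infinite order
are allowed. Its solutions are its derived morphisms into $\cO_X$. For
regular holonomic systems, nothing is lost in passing to the
solutions~\cite{Kas,Meb}. Prosmans and
Schneiders~\cite[Theorem~7.3]{PS} found that the same is true of every
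perfect complex of $\cD_X^{\infty}$-modules, once $\cO_X$ is replaced
by a sheaf $\IB(\cO_X)$ of ind-Banach spaces which remembers the
bounded sets of holomorphic functions. Their theorem rests on the
isomorphism
\begin{equation}\tag{*}
\cD_X^{\infty}\simeq\rhom(\IB(\cO_X),\IB(\cO_X)).
\end{equation}
In degree $0$ this goes back to Ishimura~\cite{Ish}, and the difficulty
lies in the higher degrees. In~\cite{PS}, (*) comes at the end of a
long chain of results: acyclicity theorems for DFN spaces, a
K\"unneth theorem, a form of K\"othe--Grothendieck duality, the
computation of the Poincar\'e--Verdier dual of $\IB(\cO_X)$ (revisited
in~\cite{Bur}), a kernel theorem, and a vanishing theorem for local
cohomology.

We shall prove (*), and with it the full reconstruction theorem,
without passing through these results. The idea is as follows. Let $X$
be open in $\C^n$, write $\bO=\IB(\cO_X)$, and let $A_X$ be the
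constant sheaf with stalk $A=\C\{t_1,\dots,t_n\}$. The sheaf
$\bO\otimes\bO$ consists of the functions of $(x,y)$ holomorphic near
$y=x$, and $\bO\otimes A_X$ consists of the functions of $(x,t)$
holomorphic near $t=0$. The substitution $y=x+t$ identifies these two
$\bO$-modules. As $\bO$ is flat, extension of scalars gives
\begin{align*}
\rhom(\bO,\bO)&\simeq\rhom_{\bO}(\bO\otimes\bO,\bO)\\
&\simeq\rhom_{\bO}(\bO\otimes A_X,\bO)\simeq\rhom(A_X,\bO).
\end{align*}
The first argument is now a constant sheaf, and its stalk is an
increasing union of copies of $l^1$. Over a polydisc, Dolbeault's lemma
reduces the higher cohomology to a single $\varprojlim^1$, which is
seen to vanish by truncating power series. What is left in degree $0$
is the space of symbols of $\cD^{\infty}$.

Several ingredients come from earlier work. Viewing an operator as an
$\cO$-linear form on functions near the diagonal is an idea of
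Grothendieck~\cite[\S16.8]{EGA}. The use of the convergent
neighborhood of the diagonal, in place of the formal one, underlies the
analytic de~Rham stack of Rodr\'{\i}guez Camargo~\cite{RC} and
Scholze's analytic Riemann--Hilbert correspondence (see~\cite{Scho}).
The closest precedent for our method is Wiersig's $p$-adic analogue
of~(*) in~\cite{Wie}. His period sheaf is locally a ring of convergent
series in variables $T_i-[T_i^{\flat}]$, and he uses this to control
its derived endomorphisms. From~\cite{PS} we keep the $l^1$ description
of stalks and of their tensor products, the recourse to Dolbeault and
Mittag-Leffler arguments, and the final d\'evissage. Each of these is
proved below in the form we need. The new step, as far as we know, is
the reduction of~(*) to a constant sheaf by extending scalars to $\bO$
itself.

The theorem is stated in the language of~\cite{Sch}, so we recall what
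we need from that memoir. Universes are fixed as in~\cite{PS}. Let
$\cA$ be the left heart of the quasi-abelian category $\IndBan$ of
ind-objects of complex Banach spaces. The following general facts come
from~\cite[\S\S1.2, 1.5, 2.1, 2.2]{Sch}; see also~\cite[\S3]{Bod}.
\begin{itemize}
\item[(A)] The category $\cA$ is a Grothendieck abelian category. It
contains $\IndBan$ as a full subcategory, and the inclusion preserves
projective limits and filtering inductive limits. The functors
$h_I=\Hom(l^1(I),\cdot)$, where $I$ is a set, commute with all
projective and inductive limits. An object annihilated by all of them
is zero.
\item[(B)] The completed projective tensor product induces a closed
symmetric monoidal structure $\otimes$ on $\cA$, with unit $\C$. The
inclusion of $\IndBan$ preserves internal $\Hom$'s, rings and modules.
Each $l^1(I)$ is flat, i.e.\ the functor $l^1(I)\otimes\cdot$ is exact,
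and $e_i\otimes e_j\mapsto e_{(i,j)}$ gives
$l^1(I)\otimes l^1(J)\simeq l^1(I\times J)$.
\item[(C)] The category $\Shv(X;\cA)$ is a closed symmetric monoidal
Grothendieck category, with the usual inverse images and extensions by
zero. Stalks commute with $\otimes$ and with inductive limits, and
exactness may be tested on them. This category is the left heart of
$\Shv(X;\IndBan)$. The two thus have the same derived category, and the
functors $LH^k$ of~\cite{PS} become the ordinary $H^k$.
\end{itemize}

We work in $\Shv(X;\cA)$ and derive functors by injective resolutions
(see Remark~\ref{rem:conv}). Manifolds are second countable. For
$E\in\cA$ and $U$ open in $X$, we write $E_U$ for the constant sheaf on
$U$ extended by zero. The functor $E\mapsto E_U$ is exact and left
adjoint to $\Gamma(U;\cdot)$. Applied to sections, $h_I$ turns an
object of $\Shv(X;\cA)$ into a sheaf of vector spaces. By~(A), this
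operation commutes with stalks and inverse images, and it is exact.
When $I$ is a point we write $h$ for $h_I$; this is the underlying
sheaf of vector spaces. Finally, $\cL$ is the internal $\Hom$ of
$\Shv(X;\cA)$, and $\shom(\cF,\cG)=h\cL(\cF,\cG)$ is the sheaf
$U\mapsto\Hom(\cF|_U,\cG|_U)$.

The paper is organized as follows. Section~1 introduces $\IB(\cO_X)$
and proves Dolbeault's lemma for bounded families. Section~2 computes
the derived morphisms from the constant sheaf $A_X$ to $\IB(\cO_X)$.
Section~3 carries out the substitution described above. In Section~4 we
deduce~(*). At no extra cost we obtain its internal form and its
extension to an arbitrary holomorphic map. Section~5 contains the
reconstruction theorem.

\section{The sheaf $\IB(\cO_X)$}

\begin{definition}
For a Fr\'echet space $F$, let $\IB(F)$ be the ind-object formed by the
Banach spaces $F_B$. Here $B$ runs through the closed absolutely convex
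bounded subsets of $F$, and $F_B$ is the span of $B$ with unit ball
$B$. For a complex manifold $X$, let $\bO_X=\IB(\cO_X)$ be the presheaf
$U\mapsto\IB(\cO_X(U))$.
\end{definition}

A linear map from a Banach space $E$ to $F$ is continuous exactly when
it sends the unit ball into some $B$. Hence $\Hom(E,\IB(F))$ is the
space of continuous linear maps $E\to F$. In particular
\[
h_I\IB(F)=l^{\infty}(I,F),
\]
the Fr\'echet space of bounded families of $F$ indexed by $I$. So
$h_I\bO_X$ is the sheaf of locally uniformly bounded families of
holomorphic functions. By~(A), $\bO_X$ is itself a sheaf, and
$h\bO_X=\cO_X$. Products and pull-backs of bounded sets of holomorphic
functions are bounded. Therefore $\bO_X$ is a commutative ring of
$\Shv(X;\cA)$, and a holomorphic map $f:X\to Y$ induces a morphism of
rings $f^{-1}\bO_Y\to\bO_X$.

\begin{definition}
For $m\geq1$, let $A^n_m$ be the Banach space of the series
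$\sum_{\alpha\in\N^n}c_\alpha t^\alpha$ for which the norm
$\sum_\alpha|c_\alpha|2^{-m|\alpha|}$ is finite. The basis
$(2^{m|\alpha|}t^\alpha)_\alpha$ identifies it with $l^1(\N^n)$. We set
\[
A^n=\varinjlim_m A^n_m\in\cA.
\]
\end{definition}

\begin{lemma}\label{lem:stalk}
Coordinates centered at a point $x$ of an $n$-dimensional manifold $X$
identify the stalk $\bO_{X,x}$ with $A^n$. In particular, $\bO_X$ is
flat.
\end{lemma}

\begin{proof}
Let $\Delta_m$ be the polydisc of radius $2^{-m}$. The natural maps
$A^n_m\to\cO(\Delta_m)\to A^n_{m+1}$ are continuous, the second by
Cauchy's inequalities. So the systems $(A^n_m)$ and
$(\IB(\cO(\Delta_m)))$ have the same inductive limit. This limit is
flat, being a filtering inductive limit of flat objects.
\end{proof}

\begin{lemma}\label{lem:dolb}
If $U\subset X$ is a coordinate polydisc and $I$ is a set, then
\[
\Ext^k(l^1(I)_U,\bO_X)=0\qquad(k>0).
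\]
\end{lemma}

\begin{proof}
For $V\subset W$ open, $l^1(I)_V\to l^1(I)_W$ is a monomorphism. Hence
$h_I$ turns an injective resolution of $\bO_X$ into a flabby resolution
of $h_I\bO_X$, and the group in question is $H^k(U;h_I\bO_X)$.

Let $C^q(V)$ be the Fr\'echet space of smooth $(0,q)$-forms on $V$. The
sheaves $\cC^q:V\mapsto l^{\infty}(I,C^q(V))$ are modules over the
smooth functions, so they have no higher cohomology on $U$. By Cauchy's
inequalities, the kernel of $\bar\partial:\cC^0\to\cC^1$ is $h_I\bO_X$.
Since polydiscs form a basis of the topology, it remains to see that
$\cC^{\bullet}(V)$ is exact in each degree $q>0$ when $V$ is a
polydisc.

Dolbeault's lemma~\cite[p.~25]{GH} says that $\bar\partial$ maps
$C^{q-1}(V)$ onto the closed subspace $Z$ of $\bar\partial$-closed
forms in $C^q(V)$. A bounded family of $Z$ is relatively compact, by
Ascoli's theorem. Under a continuous linear surjection of Fr\'echet
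spaces, every relatively compact set is the image of a relatively
compact set~\cite[Corollary~26.22]{MV}. So the family has a bounded
family of primitives.
\end{proof}

\section{An acyclicity result for convergent power series}

\begin{definition}
For a Fr\'echet space $F$ and $m\geq1$, let $S_m(F)$ be the space of
the families $a=(a_\alpha)_{\alpha\in\N^n}$ of $F$ such that
$(2^{m|\alpha|}a_\alpha)_\alpha$ is bounded. These spaces decrease with
$m$, and we denote their intersection by $S_\infty(F)$.
\end{definition}

\begin{lemma}\label{lem:ml}
The map
\[
\prod_{m\geq1}S_m(F)\to\prod_{m\geq1}S_m(F),\qquad
(a^{m})_m\mapsto(a^{m}-a^{m+1})_m
\]
is surjective.
\end{lemma}

\begin{proof}
Let $p_1\leq p_2\leq\cdots$ be semi-norms defining $F$, and set
\[
p_{l,m}(a)=\sup_\alpha 2^{m|\alpha|}p_l(a_\alpha).
\]
The space $S_m(F)$ is complete for the semi-norms $p_{l,m}$, $l\geq1$.
Given elements $b^{j}\in S_j(F)$, write $b^{j}=c^{j}+r^{j}$, where
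$c^{j}$ retains the terms with $|\alpha|\leq N_j$ and $r^{j}$ retains
the others. Then $c^{j}\in S_\infty(F)$, and for $N_j$ large enough
\[
p_{j,j-1}(r^{j})\leq 2^{-N_j}p_{j,j}(b^{j})\leq 2^{-j}.
\]
Thus $p_{l,m}(r^{j})\leq2^{-j}$ as soon as $j>\max(l,m)$. It follows
that
\[
a^{m}=\sum_{j\geq m}r^{j}-\sum_{j<m}c^{j}
\]
converges in $S_m(F)$, and $a^{m}-a^{m+1}=r^{m}+c^{m}=b^{m}$.
\end{proof}

\begin{proposition}\label{prp:const}
Let $X$ be a complex manifold, let $n\geq0$ and set $A=A^n$. Then
\[
H^k\RL(A_X,\bO_X)=0\qquad(k\neq0).
\]
Moreover, for $U$ open in $X$, the map
$\lambda\mapsto(\lambda(t^\alpha))_\alpha$ is a bijection from
$\Hom(A_U,\bO_X)$ to $S_\infty(\cO_X(U))$.
\end{proposition}

\begin{proof}
Fix a set $I$ and put
\[
E_m=l^1(I)\otimes A^n_m,\qquad E=l^1(I)\otimes A=\varinjlim_m E_m,
\qquad F=l^{\infty}(I,\cO_X(U)).
\]
The space $E_m$ is $l^1(I\times\N^n)$, with basis
$e_i\otimes2^{m|\alpha|}t^\alpha$. So evaluation on the vectors
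$e_i\otimes t^\alpha$ gives
\[
\Hom((E_m)_U,\bO_X)\simeq S_m(F),
\]
the transition maps being the inclusions. Taking for $I$ a point and
passing to the limit, we get the second assertion.

As for any sequential inductive limit in a Grothendieck category, there
is an exact sequence
\[
0\to\bigoplus_m(E_m)_U\xrightarrow{\ \id-\mathrm{shift}\ }
\bigoplus_m(E_m)_U\to E_U\to0.
\]
Let $U$ be a coordinate polydisc. By Lemma~\ref{lem:dolb}, the groups
$\Ext^k(E_U,\bO_X)$ are then the cohomology groups of the two-term
complex of Lemma~\ref{lem:ml}. Hence they vanish for $k>0$. Now
$h_IH^k\RL(A_X,\bO_X)$ is the sheaf associated to
$U\mapsto\Ext^k(E_U,\bO_X)$. Since $I$ is arbitrary, the first
assertion follows from~(A).
\end{proof}

\section{A translation formula}

The modules over a ring $\cR$ of $\Shv(X;\cA)$ form a Grothendieck
category, so they have injective resolutions. We write $\cL_{\cR}$ for
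the subobject of $\cR$-linear morphisms in $\cL$.

\begin{lemma}\label{lem:flat}
Let $\cR$ be a ring which is flat as an object of $\Shv(X;\cA)$. Then
every injective $\cR$-module is injective in $\Shv(X;\cA)$, and
\[
\RL(\cF,\cN)\simeq\RL_{\cR}(\cR\otimes\cF,\cN)
\]
for every sheaf $\cF$ and every $\cR$-module $\cN$.
\end{lemma}

\begin{proof}
The forgetful functor has the exact left adjoint $\cR\otimes\cdot$, so
it preserves injectives. Now apply the identity
$\cL(\cF,\cJ)\simeq\cL_{\cR}(\cR\otimes\cF,\cJ)$ to a resolution $\cJ$
of $\cN$ by injective $\cR$-modules.
\end{proof}

\begin{definition}
For a holomorphic map $f:X\to Y$, let $\delta_f(x)=(x,f(x))$ and
\[
\cP_f=\delta_f^{-1}\bO_{X\times Y}.
\]
This is the sheaf of functions holomorphic near the graph of $f$. The
two projections give morphisms of rings $\bO_X\to\cP_f$ and
$f^{-1}\bO_Y\to\cP_f$.
\end{definition}

\begin{lemma}\label{lem:graph}
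Multiplication is an isomorphism of $\bO_X$-modules
\[
\bO_X\otimes f^{-1}\bO_Y\xrightarrow{\ \sim\ }\cP_f.
\]
\end{lemma}

\begin{proof}
Let $d=\dim X$ and $n=\dim Y$, and take coordinates centered at a point
of $X$ and at its image. By Lemma~\ref{lem:stalk}, the morphism on
stalks is the inductive limit of the multiplication maps
$A^d_m\otimes A^n_m\to A^{d+n}_m$. In the monomial bases, each of them
is the isomorphism $l^1(\N^d)\otimes l^1(\N^n)\simeq l^1(\N^{d+n})$
of~(B).
\end{proof}

\begin{proposition}\label{prp:transl}
Let $f:X\to\C^n$ be holomorphic and set $A=A^n$. The substitution
$y=f(x)+t$ gives an isomorphism of $\bO_X$-modules
\begin{equation}\label{eq:transl}
\bO_X\otimes f^{-1}\bO_{\C^n}\simeq\cP_f\simeq\cP_0\simeq
\bO_X\otimes A_X,
\end{equation}
where $0:X\to\C^n$ is the zero map. Consequently,
\[
\RL(f^{-1}\bO_{\C^n},\bO_X)\simeq\RL(A_X,\bO_X).
\]
\end{proposition}

\begin{proof}
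The inverse image of $\bO_{\C^n}$ by the zero map is $A_X$, so the
outer isomorphisms of~\eqref{eq:transl} are both cases of
Lemma~\ref{lem:graph}. The automorphism $\sigma(x,t)=(x,f(x)+t)$ of
$X\times\C^n$ commutes with the projection to $X$ and satisfies
$\sigma\circ\delta_0=\delta_f$. Pull-back by $\sigma$ is the middle
isomorphism. The last formula follows from Lemma~\ref{lem:flat}, since
$\bO_X$ is flat.
\end{proof}

\section{Differential operators of infinite order}

\begin{definition}\label{def:dinf}
Let $f:X\to Y$ be holomorphic. The sheaf $\cD^{\infty}_{X\to Y}$
consists of the $\C$-linear morphisms $f^{-1}\cO_Y\to\cO_X$ which, on
small open sets $U$ and in local coordinates on $Y$, have the form
\begin{equation}\label{eq:op}
g\mapsto\sum_{\alpha}a_\alpha\,
\frac{(\partial^\alpha g)\circ f}{\alpha!},
\qquad(a_\alpha)_\alpha\in S_\infty(\cO_X(U)).
\end{equation}
The condition on the coefficients means that
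$\sup_K|a_\alpha|^{1/|\alpha|}\to0$ as $|\alpha|\to\infty$, for each
compact $K\subset U$. For $f=\id_X$ we get $\cD^{\infty}_X$, whose
product is composition.
\end{definition}

\begin{remark}
This is the classical explicit form of the sheaf defined in~\cite{SKK}
by cohomology supported in the graph of $f$ (see
also~\cite[\S1.2]{Kap}). In the \v{C}ech complex of the sets
$\{y_j\neq f_j(x)\}$, a cohomology class has a unique Laurent
representative
\[
\sum_\alpha a_\alpha(x)\prod_j(y_j-f_j(x))^{-\alpha_j-1}\,dy.
\]
Its convergence is the above condition on the $a_\alpha$, and its
action by residues is~\eqref{eq:op}. The proof below shows anew that
the series~\eqref{eq:op} converge and that their class does not depend
on the coordinates.
\end{remark}

\begin{theorem}\label{thm:ext}
For every holomorphic map $f:X\to Y$,
\[
H^k\RL(f^{-1}\bO_Y,\bO_X)=0\qquad(k\neq0),
\]
and passing to underlying sheaves of vector spaces identifies
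$\shom(f^{-1}\bO_Y,\bO_X)$ with $\cD^{\infty}_{X\to Y}$. Hence
\[
\rhom(f^{-1}\bO_Y,\bO_X)\simeq\cD^{\infty}_{X\to Y}.
\]
\end{theorem}

\begin{proof}
The last formula follows from the first two assertions, because $h$ is
exact. These assertions are local, so we may take $Y=\C^n$. The
vanishing then results from Propositions~\ref{prp:transl}
and~\ref{prp:const}.

Over an open set $U$, extension of scalars, the
isomorphism~\eqref{eq:transl} and Proposition~\ref{prp:const} give
bijections between
\begin{itemize}
\item[(i)] the morphisms $u:f^{-1}\bO_Y\to\bO_X$,
\item[(ii)] the $\bO_X$-linear morphisms $v:\cP_0\to\bO_X$,
\item[(iii)] the families $(a_\alpha)_\alpha\in S_\infty(\cO_X(U))$.
\end{itemize}
By construction, $a_\alpha=v(t^\alpha)$ and $u(g)=v(g(f(x)+t))$.

Let us check that $h(u)$ is the operator~\eqref{eq:op}. Take
coordinates centered at $x_0\in U$, let $d=\dim X$, and let $g$ be a
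germ at $f(x_0)$. The germ
\[
g(f(x)+t)=\sum_\alpha g_\alpha(x)t^\alpha,\qquad
g_\alpha=\frac{(\partial^\alpha g)\circ f}{\alpha!},
\]
belongs to some $A^{d+n}_m$, and the series converges in the norm of
that space. On stalks, $v$ induces a morphism $A^{d+n}_m\to A^d$, which
comes from a continuous linear map $A^{d+n}_m\to A^d_{m'}$ for some
$m'$. By linearity over $\bO_X$, this map sends $g_\alpha t^\alpha$ to
$g_\alpha a_\alpha$. So $u(g)=\sum_\alpha a_\alpha g_\alpha$, uniformly
near $x_0$, as claimed.

Thus $u\mapsto h(u)$ has image $\cD^{\infty}_{X\to Y}$. It is
injective, since $a_\alpha(x_0)$ is the value at $x_0$ of
$h(u)((y-f(x_0))^\alpha)$.
\end{proof}

Since the functor $h$ respects composition, the case $f=\id_X$
gives~(*) in the following precise form.

\begin{corollary}\label{cor:end}
The action of $\cD^{\infty}_X$ on $\cO_X$ lifts to an isomorphism of
rings $\cD^{\infty}_X\simeq\shom(\bO_X,\bO_X)$, and the resulting
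morphism
\[
\cD^{\infty}_X\to\rhom(\bO_X,\bO_X)
\]
is an isomorphism.
\end{corollary}

\section{The reconstruction theorem}

A vector space defines an ind-Banach space, namely the system of its
finite-dimensional subspaces. This object is a direct sum of copies of
$\C$. Applying the construction to sections and sheafifying, we get a
functor $\IV$ from sheaves of vector spaces to $\Shv(X;\cA)$, which is
left adjoint to $h$. One sees on stalks that it is exact, that it
commutes with tensor products and that its values are flat. Thus
\[
\cR=\IV(\cD^{\infty}_X)
\]
is a flat ring. By adjunction, Corollary~\ref{cor:end} gives a morphism
of rings $\cR\to\cL(\bO_X,\bO_X)$, which makes $\bO_X$ an $\cR$-module.

\begin{definition}
The topological solution complex of a complex $\cM$ of
$\cD^{\infty}_X$-modules is
\[
\Sol(\cM)=\RL_{\cR}(\IV(\cM),\bO_X).
\]
We call $\cM$ \emph{perfect} if, for some integers $p\leq q$, it is
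locally isomorphic in the derived category to a complex in degrees
$[p,q]$ whose terms are direct summands of free modules of finite rank.
Perfect complexes form the category
$D^b_{pf}(\Mod(\cD^{\infty}_X))$.
\end{definition}

\begin{theorem}[Prosmans--Schneiders]\label{thm:main}
Let $X$ be a complex manifold. For every perfect complex $\cM$ of
$\cD^{\infty}_X$-modules, the complex $\Sol(\cM)$ has bounded
cohomology and there is a canonical isomorphism
\[
\cM\xrightarrow{\ \sim\ }\rhom(\Sol(\cM),\IB(\cO_X))
\]
in $D(\Mod(\cD^{\infty}_X))$. Moreover, the triangulated functor
\[
\Sol:D^b_{pf}(\Mod(\cD^{\infty}_X))^{\mathrm{op}}\to
D^b(\Shv(X;\IndBan))
\]
is fully faithful, hence an equivalence onto a full triangulated
subcategory.
\end{theorem}

\begin{proof}
Write $\cD^{\infty}=\cD^{\infty}_X$, and choose a resolution
$\bO_X\to\cJ$ by injective $\cR$-modules. For a complex $\cM$ of
$\cD^{\infty}$-modules and a complex $\cF$ of $\Shv(X;\cA)$, set
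\[
\Phi(\cM)=\cL^{\bullet}_{\cR}(\IV(\cM),\cJ),\qquad
\Psi(\cF)=\shom^{\bullet}(\cF,\cJ).
\]
The ring $\cD^{\infty}$ acts on $\Psi(\cF)$ through $\cJ$. The
adjunctions between $\otimes$ and $\cL$ and between $\IV$ and $h$ give
\begin{equation}\label{eq:adj}
\Hom^{\bullet}(\cF,\Phi(\cM))\simeq
\Hom^{\bullet}_{\cR}(\IV(\cM)\otimes\cF,\cJ)\simeq
\Hom^{\bullet}_{\cD^{\infty}}(\cM,\Psi(\cF)).
\end{equation}

Since $\cJ$ is a bounded below complex of injectives, the middle term
is acyclic whenever $\IV(\cM)\otimes\cF$ is. Taking $\cF=l^1(I)_U$,
which is flat, we see that $\Phi$ preserves acyclic complexes. So does
$\Psi$, because the terms of $\cJ$ are injective sheaves by
Lemma~\ref{lem:flat}. Hence $\Phi$, $\Psi$ and their adjunction
morphisms pass to the derived categories. There $\Phi$ is $\Sol$ and
$\Psi$ is $\rhom(\cdot,\bO_X)$, and the two functors are still adjoint.
The adjunction morphism
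\[
\eta_{\cM}:\cM\to\Psi\Phi(\cM)
\]
is compatible with distinguished triangles and with restriction to open
subsets.

For $\cM=\cD^{\infty}$ we have $\Phi(\cM)=\cJ$, and $\eta_{\cM}$ is the
action $\cD^{\infty}\to\shom^{\bullet}(\cJ,\cJ)$. Its composite with
the quasi-isomorphism
$\shom^{\bullet}(\cJ,\cJ)\to\shom^{\bullet}(\bO_X,\cJ)$ is the
isomorphism of Corollary~\ref{cor:end}. So $\eta_{\cM}$ is an
isomorphism, and $\Phi(\cM)$ has cohomology only in degree $0$. Both
properties pass to finite direct sums and to direct summands. If $\cM$
is a complex of such summands in degrees $[p,q]$, induction on $q-p$
shows that $\eta_{\cM}$ is an isomorphism and that $\Phi(\cM)$ has
cohomology only in degrees $[-q,-p]$. These two conclusions are local
on $X$, so they hold for every perfect $\cM$.

Finally, for $\cM$ and $\cN$ perfect, the map induced by $\Phi$ on
morphisms of the derived categories is the composite
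\[
\Hom(\cN,\cM)\xrightarrow{\ \eta_{\cM}\ }\Hom(\cN,\Psi\Phi(\cM))
\simeq\Hom(\Phi(\cM),\Phi(\cN)).
\]
It is therefore bijective.
\end{proof}

\begin{remark}\label{rem:conv}
In~\cite{PS} the derived functors are formed in the quasi-abelian
categories and not in their left hearts. This does not change the
statement. For $\RL$ and $\rhom$, the first argument is resolved there
by sums of sheaves $P_U$ with $P$ projective, and the second by flabby
sheaves. Such pairs have no higher $\Ext$'s on any open set, by the
first paragraph of the proof of Lemma~\ref{lem:dolb}, so the functors
agree with ours. For $\Sol$, the resolution of $\bO_X$ used
in~\cite{PS} maps to $\cJ$. This gives a morphism between the two
solution functors, compatible with restriction to open subsets. It is
an isomorphism for $\cM=\cD^{\infty}_X$, where both are $\bO_X$, and
hence for every perfect $\cM$.
\end{remark}

\end{document}
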